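# A short proof of the Dinh–Keraani scattering criterion for the inhomogeneous NLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dinh and Keraani proved that a solution of the focusing intercritical inhomogeneous nonlinear Schrödinger equation scatters if its normalized potential energy stays uniformly below that of the ground state. We give a short direct proof that treats all dimensions $N\ge2$ at once. It uses one virial inequality, one Hölder estimate, an average over the starting time, and time differences in place of spatial derivatives. It needs no concentration-compactness, perturbation theory or Tao-type scattering criterion. It also removes the restriction $b<N/2$.

## 1. Introduction

Consider

$$
i\partial_tu+\Delta u+|x|^{-b}|u|^\alpha u=0,\qquad u(0)=u_0\in H^1(\mathbb R^N), \tag{1}
$$

in the intercritical range

$$
N\ge1,\qquad 0<b<\min\{2,N\},\qquad (N-2)\alpha<4-2b<N\alpha. \tag{2}
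$$

Write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R^N)$, and set

$$
M(\phi)=\|\phi\|_2^2,\qquad P(\phi)=\int|x|^{-b}|\phi|^{\alpha+2}dx,\qquad E(\phi)=\frac12\|\nabla\phi\|_2^2-\frac{P(\phi)}{\alpha+2},
$$

$$
\sigma=\frac{4-2b-(N-2)\alpha}{N\alpha-4+2b},\qquad \Lambda(\phi)=P(\phi)M(\phi)^\sigma .
$$

Let $Q$ be the ground state, that is, the positive radial $H^1$ solution of $-\Delta Q+Q=|x|^{-b}Q^{\alpha+1}$.

**Theorem 1.** *Assume (2). Let $u$ be the solution of (1) on its maximal forward interval $[0,T^*)$, and suppose that*

$$
\sup_{0\le t<T^*}\Lambda(u(t))<\Lambda(Q). \tag{3}
$$

*Then $T^*=\infty$. If $N\ge2$, there is $u_+\in H^1$ such that*

$$
\lim_{t\to\infty}\|u(t)-e^{it\Delta}u_+\|_{H^1}=0 .
$$

The statement for negative times follows by considering $\bar u(-t)$.

### Previous results

Theorem 1 is the main theorem of Dinh and Keraani [DK, Theorem 1.1], except that they also assume $b<N/2$ for scattering. It implies scattering below the mass–energy threshold (Section 4). For non-radial data that result is due to Miao, Murphy and Zheng [MMZ] in the 3D cubic case with $b<1/2$, and to Cardoso, Farah, Guzmán and Murphy [CFGM] for $N\ge2$ and $b<\min\{2,N/2\}$. All three papers use concentration-compactness and rigidity.

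The simplest earlier proofs I know are those of Murphy [M], for $N=3$, $\alpha=2$, $b<1/2$, and of Campos and Cardoso [CC], for $N\ge3$, $b<\min\{2,N/2\}$. Both are stated below the mass–energy threshold. Following Dodson and Murphy [DM], they combine a virial–Morawetz estimate with a version of Tao's scattering criterion [T].

The proof of that criterion propagates smallness of the local mass over a long interval. It then estimates the recent and the distant past by different methods, and concludes with a small-data theory based on estimates for $\nabla(|x|^{-b}|u|^\alpha u)$. Campos and Cardoso point out that this approach fails in lower dimensions. Its two-dimensional variants [D2, XZ] assume radial symmetry and $b<1$.

### What is new

1. **One average replaces Tao's criterion.** The influence of the whole interval $[0,T]$ on the future is bounded by a single number $J(T)$. By Fubini's theorem, the mean of $J$ over $[S,2S]$ tends to zero (Step 3).
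2. **Dimension two needs no separate argument.** To my knowledge, this is the first proof of the non-radial case $N=2$ without concentration-compactness.
3. **No gradient of the nonlinearity is estimated.** Convergence in $H^1$ follows from an $L^2$ bound for $u(t+h)-u(t)$ (Step 4). So one Hölder estimate and one non-endpoint Strichartz pair suffice.
4. **The range of $b$ is larger.** Scattering holds also for $N=2$, $1\le b<2$, and for $N=3$, $3/2\le b<2$. These cases appear to be new for (1). (For the 3D equation with an added repulsive inverse-square potential, a result for all $0<b<2$ is reported in [A1].)

### Borrowed ideas

Step 1 is the virial–Morawetz estimate of [DM, M, CC]. An explicit weight lets us prove it without dividing space into regions. Using a sublinear Morawetz bound to offset slow dispersion in two dimensions is an idea of [ADM, GuS], in the radial setting. Combining the dispersive estimate with fractional integration in time is classical; see [CW]. Trading space regularity for time regularity goes back to Kato [K] and Pecher [P], and time increments are also used in [A2].

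## 2. Standard facts

Let $U(t)=e^{it\Delta}$. Let $2^*=2N/(N-2)$ for $N\ge3$ and $2^*=\infty$ for $N=2$. Besides the Sobolev embedding $H^1\subset L^p$ for $2\le p<2^*$, we use the following facts.

**Local theory** [GeS, Appendix]. Equation (1) has a unique maximal solution $u\in C([0,T^*);H^1)\cap C^1([0,T^*);H^{-1})$. It conserves $M$ and $E$. If it is bounded in $H^1$, then $T^*=\infty$.

**Sharp Gagliardo–Nirenberg inequality** [F]. Put $B=(N\alpha+2b)/2>2$ and $\kappa=B/(\alpha+2)$. Then

$$
P(\phi)\le C_0\|\nabla\phi\|_2^{B}\|\phi\|_2^{\sigma(B-2)}\qquad(\phi\in H^1),
$$

with equality at $Q$, and $\|\nabla Q\|_2^2=\kappa P(Q)$. Raise this inequality to the power $2/B$, multiply by $P(\phi)^{1-2/B}$, and evaluate the constant at $Q$. This gives the equivalent form

$$
\kappa P(\phi)\le\Big(\frac{\Lambda(\phi)}{\Lambda(Q)}\Big)^{1-2/B}\|\nabla\phi\|_2^2. \tag{4}
$$

**Virial identity** (see [D1, Section 3], [D2, Lemma 2.5], [CC, Section 4]). We need it only for $a(x)=R\sqrt{R^2+|x|^2}$. The function $Z(t)=2\operatorname{Im}\int\bar u\,\nabla a\cdot\nabla u\,dx$ satisfies

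$$
Z'=4\operatorname{Re}\sum_{j,k}\int\partial_{jk}a\;\partial_j\bar u\,\partial_ku-\int\Delta^2a\,|u|^2-\frac1{\alpha+2}\int\Big(2\alpha\Delta a+4b\frac{x\cdot\nabla a}{|x|^2}\Big)|x|^{-b}|u|^{\alpha+2}. \tag{5}
$$

The appendix recalls the routine approximation that justifies (5) for $H^1$ solutions.

**Linear estimates** [C, Chapter 2]. Let $N\ge2$ and $0<\varepsilon<1$. Define $r\in(2,2^*)$ and $\gamma\in(2,\infty)$ by

$$
N\Big(\frac12-\frac1r\Big)=\frac2\gamma=1-\varepsilon. \tag{6}
$$

The dispersive estimate is $\|U(t)\phi\|_r\lesssim|t|^{\varepsilon-1}\|\phi\|_{r'}$. The Strichartz estimate is

$$
\|w\|_{L^\infty(I;L^2)}+\|w\|_{L^\gamma(I;L^r)}\lesssim\|w(T)\|_2+\|(i\partial_t+\Delta)w\|_{L^{\gamma'}(I;L^{r'})}, \tag{7}
$$

uniformly over intervals $I=[T,T']$.

**Hardy–Littlewood–Sobolev inequality.** Convolution with $|t|^{\varepsilon-1}$ maps $L^p(\mathbb R)$ to $L^q(\mathbb R)$ if $1<p<q<\infty$ and $1/p=1/q+\varepsilon$.

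## 3. Proof of Theorem 1

We may assume $u_0\neq0$. By (3) and conservation of mass, $P(u(t))$ is bounded. By conservation of energy, $u$ is then bounded in $H^1$. Hence $T^*=\infty$.

From now on $N\ge2$. Implicit constants may depend on $u$ and on the exponents, but not on $R$ or on any time parameter.

### Step 1. The potential energy decays on average

We claim that

$$
\frac1S\int_0^SP(u(t))\,dt\lesssim S^{-\nu}\quad\text{for }S\ge1,\qquad\text{where }\nu=\frac b{1+b}. \tag{8}
$$

For $R\ge1$ let

$$
a=R\sqrt{R^2+|x|^2},\qquad \rho=(1+|x|^2/R^2)^{-1/2},\qquad\chi=\rho^{3/2}.
$$

Then $\nabla a=\rho x$, so $|\nabla a|\le R$ and $|Z|\lesssim R$. The Hessian of $a$ has radial eigenvalue $\rho^3$ and tangential eigenvalue $\rho$. Hence $\chi^2I\le D^2a\le I$. By scaling, $|\Delta^2a|+|\Delta\chi|\lesssim R^{-2}$.

Insert these bounds in (5), and use the identity $\int\chi^2|\nabla u|^2=\|\nabla(\chi u)\|_2^2+\int\chi\Delta\chi\,|u|^2$. We get

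$$
Z'\ge4\|\nabla(\chi u)\|_2^2-4\kappa P(u)-CR^{-2}.
$$

Since $0<\chi\le1$, we have $\Lambda(\chi u)\le\Lambda(u)$. So (3) and (4) give $\eta>0$, independent of $t$ and $R$, with

$$
\|\nabla(\chi u)\|_2^2\ge(\kappa+\eta)P(\chi u).
$$

Moreover $1-\chi^{\alpha+2}\lesssim\min\{1,|x|^2/R^2\}\le(|x|/R)^b$, and therefore

$$
P(u)-P(\chi u)\lesssim R^{-b}\|u\|_{\alpha+2}^{\alpha+2}\lesssim R^{-b}.
$$

Together these give $Z'\ge4\eta P(u)-CR^{-b}$. Integrating, $\int_0^SP(u)\,dt\lesssim R+SR^{-b}$. The choice $R=S^{1/(1+b)}$ proves (8).

### Step 2. A Hölder estimate

All exponents depend on one small parameter $\theta>0$. Put

$$
\varepsilon=\theta^3,\qquad q=\theta^{-2},\qquad \mu=\frac1q+\varepsilon=\frac{1+\theta}q .
$$

Define $r$ and $\gamma$ by (6). Define $m$ by $1/m=1-2/r=2(1-\varepsilon)/N$, so that $1/r'=1/m+1/r$. Write

$$
V(\phi)=|x|^{-b}|\phi|^\alpha,\qquad F(\phi)=V(\phi)\phi .
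$$

**Lemma 2.** *If $\theta$ is small enough, then $\beta=\alpha-(\alpha+3)\theta$ is positive and*

$$
\|V(\phi)\|_m\lesssim P(\phi)^\theta\,\|\phi\|_r^\theta\,\|\phi\|_{H^1}^\beta\qquad(\phi\in H^1).
$$

*Proof.* Let $c=(1-\theta)b$, and factor

$$
V(\phi)=\big(|x|^{-b}|\phi|^{\alpha+2}\big)^\theta\cdot|\phi|^\theta\cdot|\phi|^\beta\cdot|x|^{-c}.
$$

On any measurable set $\Omega$, Hölder's inequality gives

$$
\|V(\phi)\|_{L^m(\Omega)}\le P(\phi)^\theta\,\|\phi\|_r^\theta\,\|\phi\|_p^\beta\,\big\||x|^{-c}\big\|_{L^\ell(\Omega)}
\qquad\text{if}\quad\frac1m=\theta+\frac\theta r+\frac\beta p+\frac1\ell .
$$

For $\ell=N/c$, the exponent $p$ defined by this relation tends to $N\alpha/(2-b)$ as $\theta\to0$. The condition on $\alpha$ in (2) says exactly that this limit lies in $(2,2^*)$. So for small $\theta$ we have $p\in(2,2^*)$ for every $\ell$ near $N/c$, and then $\|\phi\|_p\lesssim\|\phi\|_{H^1}$.

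Take $\ell$ slightly below $N/c$ for $\Omega=\{|x|\le1\}$, and slightly above $N/c$ for $\Omega=\{|x|>1\}$. In both cases $|x|^{-c}\in L^\ell(\Omega)$. ∎

Fix $\theta$ so small that Lemma 2 holds, $q\ge\gamma$, and

$$
\mu=\theta^2+\theta^3<\theta\nu<1. \tag{9}
$$

We will also use the pointwise inequality

$$
|F(\phi)-F(\psi)|\le(\alpha+1)\big(V(\phi)+V(\psi)\big)|\phi-\psi|. \tag{10}
$$

Set

$$
f(t)=\|u(t)\|_r,\qquad g(t)=\|F(u(t))\|_{r'} .
$$

By Sobolev embedding, Lemma 2 and (10), both functions are bounded and continuous. Lemma 2 gives $g\le\|V(u)\|_m\,f\lesssim P(u)^\theta f^{1+\theta}$. Since $P(u)$ and $f$ are bounded, it follows that

$$
\|V(u)\|_m\lesssim f^\theta,\qquad g\lesssim f^{1+\theta},\qquad\frac1S\int_0^Sg\,dt\lesssim S^{-\theta\nu}\quad(S\ge1). \tag{11}
$$

The last bound uses $g\lesssim P(u)^\theta$, Jensen's inequality and (8).

### Step 3. The function $f$ lies in $L^q(0,\infty)$

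Let $f_0(t)=\|U(t)u_0\|_r$. This function is in $L^\gamma(0,\infty)$ by (7), and it is bounded by Sobolev embedding. Hence $f_0\in L^q(0,\infty)$.

For $t\ge T\ge0$, Duhamel's formula, the dispersive estimate and (11) give

$$
f(t)\lesssim f_0(t)+\int_0^T(t-s)^{\varepsilon-1}g(s)\,ds+\int_T^t(t-s)^{\varepsilon-1}f(s)^{1+\theta}\,ds .
$$

Take the norm in $L^q(T,T')$. For the first integral use Minkowski's inequality and

$$
\|(t-s)^{\varepsilon-1}\|_{L^q_t(T,\infty)}=C(T-s)^{\mu-1}\qquad(s<T).
$$

For the second use Hardy–Littlewood–Sobolev with $p=q/(1+\theta)=1/\mu$. The result is

$$
\|f\|_{L^q(T,T')}\le\delta(T)+C_1\|f\|_{L^q(T,T')}^{1+\theta}, \tag{12}
$$

where $C_1$ is independent of $T$ and $T'$, and

$$
\delta(T)=C_1\big(\|f_0\|_{L^q(T,\infty)}+J(T)\big),\qquad J(T)=\int_0^T(T-s)^{\mu-1}g(s)\,ds .
$$

Now average over the starting time. By Fubini's theorem, (11) and (9),

$$
\frac1S\int_S^{2S}J(T)\,dT\le\frac{(2S)^\mu}{\mu S}\int_0^{2S}g(s)\,ds\lesssim S^{\mu-\theta\nu}\longrightarrow0\qquad(S\to\infty).
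$$

Hence $\liminf_{T\to\infty}\delta(T)=0$.

Choose $\delta_0>0$ with $C_1(2\delta_0)^{1+\theta}<\delta_0$, and then $T$ with $\delta(T)\le\delta_0$. The continuous function $T'\mapsto\|f\|_{L^q(T,T')}$ vanishes at $T'=T$. By (12) it never equals $2\delta_0$, so it stays below $2\delta_0$. As $f$ is bounded on $[0,T]$, we conclude that $f\in L^q(0,\infty)$.

Since $\theta/\varepsilon=q$, the first bound in (11) now gives

$$
V(u)\in L^{1/\varepsilon}\big((0,\infty);L^m\big). \tag{13}
$$

### Step 4. Scattering in $H^1$

Let $h>0$, and let $w(t)$ be either $u(t)$ or $u(t+h)-u(t)$. By (1) and (10), in both cases

$$
|(i\partial_t+\Delta)w(t)|\lesssim\big(V(u(t))+V(u(t+h))\big)\,|w(t)| .
$$

Note that $1/\gamma'=\varepsilon+1/\gamma$. So on $I=[T,T']$, (7) and Hölder's inequality give

$$
\|w\|_{L^\infty(I;L^2)}+\|w\|_{L^\gamma(I;L^r)}\lesssim\|w(T)\|_2+\|V(u)\|_{L^{1/\varepsilon}((T,\infty);L^m)}\|w\|_{L^\gamma(I;L^r)} .
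$$

The last term is finite. By (13) we can fix $T$, independent of $h$ and $T'$, so large that this term is absorbed on the left. Let $T'\to\infty$.

The choice $w=u$ gives $f\in L^\gamma(0,\infty)$, and hence $g\in L^{\gamma'}(0,\infty)$ by (13) and Hölder. The other choice gives

$$
\|u(t+h)-u(t)\|_2\lesssim\|u(T+h)-u(T)\|_2\qquad(t\ge T,\ h>0). \tag{14}
$$

Put $v(t)=U(-t)u(t)$. Applying (7) to $u(\cdot)-U(\cdot-t)u(t)$ on $[t,t+h]$, we find

$$
\|v(t+h)-v(t)\|_2=\|u(t+h)-U(h)u(t)\|_2\lesssim\|g\|_{L^{\gamma'}(t,t+h)} . \tag{15}
$$

So $v(t)$ converges in $L^2$ to some $u_+$ as $t\to\infty$. Since $v$ is bounded in $H^1$, we have $u_+\in H^1$.

It remains to show that the gradients converge. Let $D_h=U(h)-1$. By Plancherel's theorem and the formula $\int_0^\infty|e^{-ih\lambda}-1|^2h^{-2}dh=\pi\lambda$ for $\lambda\ge0$,

$$
\int_0^\infty\|D_h\phi\|_2^2\,\frac{dh}{h^2}=\pi\|\nabla\phi\|_2^2 . \tag{16}
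$$

Since $g\in L^{\gamma'}\cap L^\infty$ and $1/\gamma'=(1+\varepsilon)/2$, the right side of (15) is at most a constant times

$$
\omega(h)=\min\{1,h\}^{(1+\varepsilon)/2}.
$$

Use (15) at time $t$, then (14), then (15) at time $T$. This yields

$$
\|D_hv(t)\|_2=\|D_hu(t)\|_2\lesssim\|D_hu(T)\|_2+\omega(h)\qquad(t\ge T,\ h>0).
$$

Letting $t\to\infty$ gives the same bound for $\|D_hu_+\|_2$.

The right side does not depend on $t$. It belongs to $L^2((0,\infty),h^{-2}dh)$, by (16) and because $\varepsilon>0$. For each fixed $h$, the $L^2$ convergence gives $\|D_h(v(t)-u_+)\|_2\to0$. Dominated convergence therefore gives

$$
\pi\|\nabla(v(t)-u_+)\|_2^2=\int_0^\infty\|D_h(v(t)-u_+)\|_2^2\,\frac{dh}{h^2}\longrightarrow0 .
$$

Thus $\|u(t)-U(t)u_+\|_{H^1}=\|v(t)-u_+\|_{H^1}\to0$. This proves Theorem 1. ∎

## 4. Scattering below the ground state

Theorem 1 extends the theorem of [CFGM] to all $0<b<2$.

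**Corollary 3.** *Assume (2) with $N\ge2$. If*

$$
E(u_0)M(u_0)^\sigma<E(Q)M(Q)^\sigma\quad\text{and}\quad\|\nabla u_0\|_2^2M(u_0)^\sigma<\|\nabla Q\|_2^2M(Q)^\sigma,
$$

*then the solution of (1) is global and scatters in $H^1$ in both time directions.*

*Proof.* Let $y(t)=\Lambda(u(t))/\Lambda(Q)$. By (4),

$$
\|\nabla u(t)\|_2^2M(u_0)^\sigma\ge\kappa\Lambda(Q)\,y(t)^{2/B},\qquad\text{and}\qquad\kappa\Lambda(Q)=\|\nabla Q\|_2^2M(Q)^\sigma .
$$

Hence $y(0)<1$, and

$$
E(u_0)M(u_0)^\sigma\ge\Lambda(Q)\Big(\frac\kappa2\,y(t)^{2/B}-\frac{y(t)}{\alpha+2}\Big).
$$

At $y=1$ the right side equals $E(Q)M(Q)^\sigma$. So the continuous function $y$ avoids a fixed neighbourhood of $1$, and (3) holds in both time directions. ∎

## Appendix. The virial identity for $H^1$ solutions

Identity (5) is usually computed for smooth solutions. For completeness, here is the standard approximation argument, valid for $N\ge2$ and all $0<b<2$. From Section 3 it uses only Lemma 2 and (10), which do not depend on (5).

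Put

$$
k_n=(|x|^2+\tfrac1n)^{-b/2},\qquad V_n(\phi)=k_n\min\{|\phi|,n\}^\alpha,\qquad G_n(\phi)=\int_0^{|\phi|}\min\{s,n\}^\alpha s\,ds .
$$

The map $F_n(\phi)=V_n(\phi)\phi$ is globally Lipschitz on $L^2$, and it satisfies (10) with the same right side. Choose $u_n(0)\in H^2$ converging to $u_0$ in $H^1$. By semigroup theory, $i\partial_tu_n+\Delta u_n+F_n(u_n)=0$ has a global solution in $C_tH^2\cap C^1_tL^2$.

This solution conserves the mass and the energy $\frac12\|\nabla u_n\|_2^2-\int k_nG_n(u_n)$. Integration by parts shows that it satisfies (5) with the last term replaced by

$$
-2\int\Delta a\;V_n(u_n)|u_n|^2+4\int\operatorname{div}(k_n\nabla a)\,G_n(u_n). \tag{17}
$$

Fix $T<T^*$. Let $T_n\le T$ be maximal such that $\|u_n\|_{H^1}\le1+\sup_{[0,T]}\|u\|_{H^1}$ on $[0,T_n]$. On this interval $V(u_n)$ and $V(u)$ are bounded in $L^m$, by Lemma 2. Applying (7) on a bounded number of short subintervals gives

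$$
\|u_n-u\|_{L^\infty([0,T_n];L^2)}\le C_T\Big(\|u_n(0)-u_0\|_2+\|F_n(u)-F(u)\|_{L^{\gamma'}([0,T];L^{r'})}\Big)\longrightarrow0 .
$$

By Gagliardo–Nirenberg, $P(u_n-u)\to0$ uniformly on $[0,T_n]$. By Dini's theorem, $\int k_nG_n(u)\to P(u)/(\alpha+2)$ uniformly on $[0,T]$. So the potential energies converge uniformly, and the conservation laws give $\|u_n\|_{H^1}-\|u\|_{H^1}\to0$ uniformly on $[0,T_n]$.

Hence $T_n=T$ for large $n$, and $u_n(t)\to u(t)$ in $H^1$ for each $t\le T$. Finally, $|\nabla a|\le|x|$ implies $|\operatorname{div}(k_n\nabla a)|\lesssim|x|^{-b}$. So (17) converges boundedly to the last term of (5). The time-integrated identity passes to the limit, and its integrand is continuous in $t$. This proves (5).
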